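\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Treewidth of grid subsets by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger, Dvo\v{r}\'ak and Norin proved that whenever the vertices of a large triangulated cube are split into two parts,
one of the parts induces a subgraph of large tree-width. We give a short elementary proof, which evaluates one sum modulo $2$ in two ways.
It shows that in the $n\times n\times n$ cube, the tree-widths of the two parts add up to at least $n-2$.
A similar count shows that a set separating two opposite sides of the cube induces a subgraph of tree-width at least $n-1$.
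\end{abstract}

By the HEX lemma, one cannot color a large triangulated planar grid by two colors and keep all monochromatic components small.
In three dimensions, one cannot even keep their tree-width small. The purpose of this note is to give a simple proof of this fact.

The graph $Q_n$ has vertex set $\{0,\ldots,n-1\}^3$, and two distinct vertices are adjacent when their difference, taken in one of the two orders,
lies in $\{0,1\}^3$. Matou\v{s}ek and P\v{r}\'{\i}v\v{e}tiv\'{y}~\cite{MP} found a monochromatic component with $\Omega(n^2)$ vertices
in every $2$-coloring of $Q_n$. Berger, Dvo\v{r}\'ak and Norin~\cite{BDN} proved the following.

\begin{theorem}[\cite{BDN}]\label{thm-bdn}
Given $t\ge 0$, there is $n\ge 1$ such that every partition $A_1,A_2$ of $V(Q_n)$ has a part $A_i$ with $\tw(Q_n[A_i])\ge t$.
\end{theorem}

Here a \emph{tree decomposition} $(T,\beta)$ of a graph $G$ assigns a \emph{bag} $\beta(s)\subseteq V(G)$ to each node $s$ of a tree $T$, so that
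any two adjacent vertices share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree.
The \emph{tree-width} $\tw(G)$ is the least integer $k$ for which some tree decomposition has all bags of size at most $k+1$.
In particular, the graph with no vertices has tree-width $-1$.

Theorem~\ref{thm-bdn} shows that the low tree-width partitions which exist in proper minor-closed classes~\cite{DeVos}
need not exist in graphs of bounded degree with small separators. We prove it in the following form, which shows that $n=2t+1$ suffices.

\begin{theorem}\label{thm-main}
For every $n\ge 1$ and every partition $A_1,A_2$ of $V(Q_n)$,
$$\tw(Q_n[A_1])+\tw(Q_n[A_2])\ge n-2.$$
\end{theorem}

The bound is tight up to a factor of about two, since coloring by the parity of the first coordinate gives two parts of tree-width at most $n$.

We know of two earlier routes to Theorem~\ref{thm-bdn}. The proof in~\cite{BDN} first bounds the tree-width of separators, using a discrete homotopy theory
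and weighted balanced separations. It then builds a bramble by an induction that alternates between the two colors, and it needs $n=t^{\Theta(t)}$.
The second route goes through a theorem of Liu, Norin and Wood~\cite[Theorem 4.29]{LNW}: any two tree decompositions of a triangulated $n\times n\times n$ grid
have bags, one from each, that share $\Omega(n)$ vertices. Adding $A_{3-i}$ to all bags of a decomposition of $Q_n[A_i]$ for $i=1,2$
(compare the treatment of bipartite graphs in~\cite{DJMNW}), one deduces Theorem~\ref{thm-bdn} with $n=O(t)$.
Their theorem is more general than ours, and its proof is topological, treating the product of the two trees as a contractible $2$-dimensional complex.

Thus our contribution is the proof rather than the linear bound. It needs no separator theorem, brambles, induction or continuous maps,
and its only topological ingredient is that a cycle in a plane graph is the sum of the faces inside it.
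We borrow from~\cite{BDN} the idea of summing along paths inside triangulated planes that avoid a small set,
and we share with~\cite{LNW} the idea of working with pairs of nodes of the two trees.
The count itself follows the familiar pattern of the parity proof of Sperner's lemma.

\bigskip

The idea is as follows. Suppose that both parts have decompositions with small bags, and take one branch from each decomposition.
In the coordinate planes that avoid the few vertices at which these branches are attached, the edges between the two branches form an edge cut.
We have to choose one of the two sides of this cut. If one branch is a whole part, the other branch is a natural choice.
If both are whole parts, this rule gives two opposite answers, $A_1$ and $A_2$. On the other hand, a double count shows that
the rule cannot fail for exactly one pair of branches.

The same count with a single tree gives the other main result of~\cite{BDN}, with a better bound.
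By a \emph{near-triangulation} we mean a plane graph whose bounded faces are triangles.
Let $S_1$ and $S_2$ be disjoint connected subgraphs of a graph $G$. Following~\cite{BDN}, we call $(G,S_1,S_2)$ an \emph{$(n\times n)$-slab} if $G$ contains
$n$ disjoint near-triangulations $R_1,\ldots,R_n$ (\emph{rows}) and $n$ disjoint near-triangulations $C_1,\ldots,C_n$ (\emph{columns}) with two properties:
each $R_i\cap C_j$ is a path from $S_1$ to $S_2$, and each row and each column meets each of $S_1$ and $S_2$ in a path on its outer face.
For $n\ge 2$, the cube $Q_n$ with two opposite sides is an example.

\begin{theorem}\label{thm-slab}
Let $(G,S_1,S_2)$ be an $(n\times n)$-slab. If $X\subseteq V(G)$ is disjoint from $S_1$ and $S_2$ and meets all paths between them, then $\tw(G[X])\ge n-1$.
\end{theorem}

The bound in~\cite{BDN} is $n/\sqrt{3\Delta}-1$, where $\Delta\ge 3$ bounds the degrees in the rows and columns.
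Section~\ref{sec-tools} contains two standard observations. Theorem~\ref{thm-slab} is proved in Section~\ref{sec-slab} and
Theorem~\ref{thm-main} in Section~\ref{sec-cube}. The latter proof does not use Section~\ref{sec-slab}.

\section{$\Z_2$-valued functions on graphs and trees}\label{sec-tools}

From now on, all functions and their sums take values in $\Z_2$, and $\one_Y$ denotes the indicator function of a set $Y$.
Let $H$ be a subgraph of a graph $G$ and let $F\subseteq E(G)$. A function $f:V(H)\to\Z_2$ is a \emph{potential of $F$ on $H$} if
$$f(v)+f(w)=\one_F(vw)\qquad\text{for every }vw\in E(H).$$
A potential remains a potential if we add a constant to it or restrict it to a subgraph. If $H$ is connected, then two potentials of $F$ on $H$ that agree at one vertex are equal.
We say that $F$ is \emph{even on $H$} if every triangle of $H$ has an even number of edges in $F$.

\begin{observation}\label{obs-plane}
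If $F$ is even on a near-triangulation $H$, then $F$ has a potential on $H$.
\end{observation}
\begin{proof}
Each cycle of $H$ is the symmetric difference of the triangles bounding the faces inside it, so it has an even number of edges in $F$.
Fix a vertex in each component of $H$, and let $f(v)$ be the parity of the number of edges of $F$ on any path from a fixed vertex to $v$.
\end{proof}

Let $A\subseteq V(G)$ and let $(T,\beta)$ be a tree decomposition of $G[A]$, rooted at a node $r$. For a node $c$ of $T$,
\begin{itemize}
\item let $U_c$ be the set of vertices of $A$ that appear only in the bags of $c$ and its descendants,
\item let $Z_c$ be the intersection of $\beta(c)$ with the bag of the parent of $c$, where $Z_r=\emptyset$, and
\item let $D(c)$ consist of $c$ and its children.
\end{itemize}
Note that $U_r=A$, and that $Z_c\subseteq\beta(s)$ whenever $c\in D(s)$.

\begin{observation}\label{obs-tree}
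The following statements hold.
\begin{itemize}
\item[(a)] If $w\in A\setminus Z_c$ has a neighbor in $U_c$, then $w\in U_c$.
\item[(b)] If $v\in V(G)\setminus\beta(s)$, then $\sum_{c\in D(s)}\one_{U_c}(v)=0$.
\item[(c)] Every function $g:V(T)\to\Z_2$ satisfies $\sum_{s\in V(T)}\sum_{c\in D(s)}g(c)=g(r)$.
\end{itemize}
\end{observation}
\begin{proof}
In (a), the vertex $w$ appears in a bag of the subtree rooted at $c$. If it also appeared outside this subtree, it would belong to $Z_c$.
In (b), we may assume that $v\in A$, so the nodes whose bags contain $v$ lie in one component of $T-s$. If this component contains a child $c$ of $s$,
then $v$ is counted exactly twice, in $U_s$ and $U_c$; otherwise it is not counted at all.
For (c), the root belongs to exactly one of the sets $D(s)$, and every other node to exactly two.
\end{proof}

\section{Separators in slabs}\label{sec-slab}

We first illustrate the count with one tree.

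\begin{proof}[Proof of Theorem~\ref{thm-slab}]
Suppose that $G[X]$ has a tree decomposition $(T,\beta)$, rooted at $r$, with all bags of size less than $n$.
Let $L$ be the vertex set of the component of $G-X$ containing $S_1$. Then $L$ is disjoint from $S_2$, and every edge leaving $L$ ends in $X$.

For a node $c$, let $F_c$ be the set of edges between $U_c$ and $L$. If a triangle of $G-Z_c$ has an edge in $F_c$, then its third vertex lies in $L\cup X$,
and hence in $L\cup U_c$ by Observation~\ref{obs-tree}(a). Such a triangle has exactly two edges in $F_c$. Thus $F_c$ is even on $G-Z_c$.

Choose a row $R_i$ and a column $C_j$ disjoint from $Z_c$, and let $m(c)$ be the parity of the number of edges of $F_c$ on the path $R_i\cap C_j$.
This does not depend on the choice. Indeed, $F_c$ has a potential on $R_i$ by Observation~\ref{obs-plane}. This potential is constant on each of the paths
$R_i\cap S_1$ and $R_i\cap S_2$, as they avoid $X$, and $m(c)$ is the sum of the two constants. So we may change $j$ without changing $m(c)$, and by symmetry we may change $i$.

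For a node $s$, we can compute all values $m(c)$ with $c\in D(s)$ on the same path, using a row and a column disjoint from $\beta(s)$.
By Observation~\ref{obs-tree}(b), each edge of this path lies in an even number of the sets $F_c$ with $c\in D(s)$.
Hence $\sum_{c\in D(s)}m(c)=0$ for every $s$, and Observation~\ref{obs-tree}(c) gives $m(r)=0$.
However, $F_r$ consists of all edges leaving $L$, and a path from $S_1$ to $S_2$ uses an odd number of them. This is a contradiction.
\end{proof}

\section{Two-colorings of a cube}\label{sec-cube}

A \emph{plane} of $Q_n$ is a subgraph induced by the vertices with a given value of one coordinate. It is \emph{horizontal} if this is the third coordinate,
and \emph{vertical} otherwise. Each plane is a square grid with one diagonal in each square, and thus a connected near-triangulation.
For $Z\subseteq V(Q_n)$, let $K(Z)$ be the union of the vertical planes disjoint from $Z$. Clearly $K(Z')\subseteq K(Z)$ when $Z\subseteq Z'$.

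\begin{lemma}\label{lemma-planes}
If $|Z|<n$, then $K(Z)$ is non-empty and connected, and every set $F$ of edges that is even on $Q_n-Z$ has a potential on $K(Z)$.
\end{lemma}
\begin{proof}
In each of the three directions, some plane is disjoint from $Z$. Since non-parallel planes intersect, $K(Z)$ is non-empty and connected.

Fix a horizontal plane $H$ disjoint from $Z$ and a potential $h$ of $F$ on $H$, using Observation~\ref{obs-plane}.
Each vertical plane $P$ disjoint from $Z$ meets $H$ in a path, so $F$ has a potential $f_P$ on $P$ that agrees with $h$ on this path.
If two such planes $P\neq P'$ intersect, then $P\cap P'$ is a path containing a vertex of $H$. The potentials $f_P$ and $f_{P'}$ agree at this vertex,
and hence on all of $P\cap P'$. Therefore the functions $f_P$ combine to a potential on $K(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that the inequality fails. For $i=1,2$, take a tree decomposition of $Q_n[A_i]$ of minimum width, with tree $T_i$ and root $r_i$.
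We take the trees to be disjoint and use the notation of Section~\ref{sec-tools} for both. The letters $s$ and $c$ denote nodes of $T_1$, and $u$ and $d$ denote nodes of $T_2$.
By assumption, $|\beta(s)\cup\beta(u)|<n$ for all $s$ and $u$, so Lemma~\ref{lemma-planes} applies to every subset of $\beta(s)\cup\beta(u)$.

Let $F_{c,d}$ be the set of edges between $U_c$ and $U_d$. If a triangle disjoint from $Z_c\cup Z_d$ has an edge in $F_{c,d}$, then by Observation~\ref{obs-tree}(a),
its third vertex lies in $U_c$ if it is in $A_1$, and in $U_d$ if it is in $A_2$. In both cases the triangle has exactly two edges in $F_{c,d}$.
By Lemma~\ref{lemma-planes}, we can therefore choose a potential $f_{c,d}$ of $F_{c,d}$ on $K(Z_c\cup Z_d)$.

When one of the nodes is a root, we make a specific choice. By Observation~\ref{obs-tree}(a), an edge disjoint from $Z_c$ has exactly one end in $U_c$
if and only if it joins $U_c$ to $A_2=U_{r_2}$. Hence $\one_{U_c}$ is a potential of $F_{c,r_2}$ on $K(Z_c)$, and symmetrically
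$\one_{U_d}$ is a potential of $F_{r_1,d}$ on $K(Z_d)$. We take
\begin{equation}\label{eq-choice}
f_{c,r_2}=\one_{U_c}\ \text{ for all }c,\qquad f_{r_1,d}=\one_{U_d}\ \text{ for all }d\neq r_2.
\end{equation}
Note the exception in the second rule: $f_{r_1,r_2}=\one_{A_1}=\one_{U_{r_2}}+1$.

By Observation~\ref{obs-tree}(b), an edge disjoint from $\beta(s)$ lies in an even number of the sets $F_{c,d}$ with $c\in D(s)$.
Thus $\sum_{c\in D(s)}f_{c,d}$ takes the same value at both ends of every edge of the connected graph $K(\beta(s)\cup Z_d)$, and so it is constant there.
The same holds with the two trees exchanged. This defines constants $a(s,d),b(c,u)\in\Z_2$ such that
\begin{align*}
\sum_{c\in D(s)}f_{c,d}&=a(s,d)\quad\text{on }K(\beta(s)\cup Z_d),\\
\sum_{d\in D(u)}f_{c,d}&=b(c,u)\quad\text{on }K(Z_c\cup\beta(u)).
\end{align*}
By (\ref{eq-choice}) and Observation~\ref{obs-tree}(b), we have $a(s,r_2)=0$ for all $s$, and $b(r_1,u)=0$ for all $u\neq r_2$.
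Because of the exception, $b(r_1,r_2)=1$.

For any $s$ and $u$, pick a vertex $p$ of $K(\beta(s)\cup\beta(u))$, and add up the values $f_{c,d}(p)$ over $c\in D(s)$ and $d\in D(u)$.
The two orders of summation give
\begin{equation}\label{eq-local}
\sum_{d\in D(u)}a(s,d)=\sum_{c\in D(s)}b(c,u).
\end{equation}
Finally, sum (\ref{eq-local}) over all $s$ and $u$. Applying Observation~\ref{obs-tree}(c) to $T_2$ on the left and to $T_1$ on the right, we obtain
$$0=\sum_{s\in V(T_1)}a(s,r_2)=\sum_{u\in V(T_2)}b(r_1,u)=1,$$
a contradiction.
\end{proof}

\end{document}
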